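\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf A short proof of the circumference bound\\ for highly linked skew circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McGuinness proved that if two skew circuits $C_1$ and $C_2$ in a binary matroid of circumference $c$ have sufficiently large linkage in terms of $k$, then $|C_1|+|C_2|\le 2c-k$. We give a short proof of this theorem. It uses only matroid intersection and the pigeonhole principle, and it shows that linkage $k2^{k/2+1}$ is enough. By a separate argument, we show that linkage $k4^k$ is enough in every matroid, which confirms a conjecture of McGuinness.
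\end{abstract}

\section{Introduction}

In a highly connected graph, two longest cycles are forced to overlap. The expected size of the overlap is given by the following conjecture, recorded by Gr\"otschel \cite{Gro}.

\begin{conjecture}[Smith]
For $k\ge 2$, any two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

Chen, Faudree and Gould \cite{CheFauGou} obtained a lower bound of order $k^{3/5}$, and Ma, Ning and Zhao \cite{MaNinZha} recently obtained the linear bound $k/600$.

The corresponding question for matroids is phrased in terms of rank. Let $M$ be a matroid with ground set $E$ and rank function $r$. Its {\bf circumference} $c(M)$ is the maximum size of a circuit. Disjoint sets $X$ and $Y$ are {\bf skew} if $r(X\cup Y)=r(X)+r(Y)$. Their {\bf linkage} is
$$\kappa_M(X,Y)=\min_{X\subseteq A\subseteq E-Y}\big(r(A)+r(E-A)-r(M)\big),$$
and they are $\mathbf{t}${\bf-linked} if $\kappa_M(X,Y)\ge t$.

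One expects that two highly linked skew circuits cannot both have size close to $c(M)$. In a connected matroid, skew circuits $C_1$ and $C_2$ satisfy $|C_1|+|C_2|\le 2c(M)-2$ (see \cite{McmReiWei}). For $k$-connected regular matroids whose circumference is large in terms of $k$, the bound improves to $2(c(M)-k+1)$ \cite{Mcg05}. McGuinness \cite{Mcg24} proposed the following.

\begin{conjecture}[McGuinness]\label{con-main}
For each integer $k\ge 0$ there is an integer $\alpha(k)$ such that any two $\alpha(k)$-linked skew circuits $C_1,C_2$ in any matroid $M$ satisfy $|C_1|+|C_2|\le 2c(M)-k$.
\end{conjecture}

The main theorem of \cite{Mcg24} is the binary case of this conjecture. The proof there, which is the only one we know of, applies Ramsey's theorem for hypergraphs several times and a theorem of Balogh and Bollob\'as \cite{BalBol} twice, and then analyses the resulting configurations. It gives no explicit $\alpha(k)$. Our purpose is to give a short proof of that theorem, in the following explicit form.

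\begin{theorem}\label{the-main}
Let $k\ge 0$ be an integer and let $C_1,C_2$ be skew circuits of a binary matroid $M$. If $\kappa_M(C_1,C_2)\ge k2^{k/2+1}$, then $|C_1|+|C_2|\le 2c(M)-k$.
\end{theorem}

The proof occupies Sections \ref{sec-link}--\ref{sec-complete}. In Section \ref{sec-general}, which is not needed for Theorem \ref{the-main}, we prove Conjecture \ref{con-main} in full.

\begin{theorem}\label{the-general}
Let $k\ge 0$ be an integer and let $C_1,C_2$ be skew circuits of an arbitrary matroid $M$. If $\kappa_M(C_1,C_2)\ge k4^k$, then $|C_1|+|C_2|\le 2c(M)-k$.
\end{theorem}

\subsection{Notation}

Matroids are finite, and undefined terms are as in \cite{Oxl}. We abbreviate $A\cup\{x\}$ and $A-\{x\}$ to $A\cup x$ and $A-x$. The symmetric difference of sets $A$ and $B$ is written $A+B$. A {\bf cycle} of a binary matroid is a possibly empty union of disjoint circuits. If $A$ and $B$ are cycles of a binary matroid, then so is $A+B$.

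\section{An overview of the proof}

Both theorems are trivial for $k=0$, and we prove them for $k\ge1$ by contradiction. Throughout, $C_1$ and $C_2$ are disjoint skew circuits of $M$, we put $Z=C_1\cup C_2$ and $n=|Z|$, and we assume that
\begin{equation}\label{eq-assume}
2c(M)<n+k.
\end{equation}
A circuit or cycle is {\bf short} if it has fewer than $k$ elements.

We first pass to a minor consisting of $Z$ and a set $X$ of at least $\kappa_M(C_1,C_2)$ further elements. In the binary case we then take a maximal set $I\subseteq X$ such that $Z\cup I$ contains no short circuit. Lemma \ref{lem-noshort} shows that $I$ is small. Every other element of $X$ creates a short circuit, and Lemma \ref{lem-fewshort} shows that few elements can do so. Hence $X$ is small, which is the desired contradiction.

Several ingredients come from \cite{Mcg24}: the minor and Observation \ref{obs-cycles}, the two ways of adding up circuit sizes in Lemma \ref{lem-noshort} (the scenarios S1 and S2 of that paper), and the remark, used in Lemma \ref{lem-fewshort}, that a cycle which splits gives nested subsets of $C_1$. We reprove what we use. The new idea is to organize the argument around short circuits, which makes Ramsey theory unnecessary.

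\section{Using the linkage}\label{sec-link}

We need the matroid intersection theorem of Edmonds \cite{Edm}.

\begin{theorem}\label{the-Edm}
If $M_1$ and $M_2$ are matroids on the same set $E'$, then there are a set $Y$ that is independent in both and a partition $(P,Q)$ of $E'$, possibly with an empty part, such that $|Y|=r_{M_1}(P)+r_{M_2}(Q)$.
\end{theorem}

The next lemma is a form of Tutte's linking theorem \cite{Tut}, and we derive it from Theorem \ref{the-Edm} in the usual way. It does not require $M$ to be binary.

\begin{lemma}\label{lem-minor}
$M$ has a minor $N$ whose ground set is the disjoint union of $Z$ and a set $X$, such that
\begin{itemize}
\item[\rm i)] $N|Z=M|Z$, and $Z$ spans $N$;
\item[\rm ii)] for $i=1,2$, the set $X$ is independent in $N/C_i$, and so $C_i$ is the only circuit of $N$ contained in $C_i\cup X$;
\item[\rm iii)] $\kappa_M(C_1,C_2)\le |X|<\min\{|C_1|,|C_2|\}$.
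\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem \ref{the-Edm} to the restrictions of $M/C_1$ and $M/C_2$ to $E-Z$. As $r(C_1)+r(C_2)=r(Z)$, we obtain a common independent set $Y$ with
$$|Y|=r(C_1\cup P)+r(C_2\cup Q)-r(Z)\ge \kappa_M(C_1,C_2)+r(M/Z).$$
Let $B$ be a maximal subset of $Y$ that is independent in $M/Z$. Put $X=Y-B$ and $N=(M/B)|(Z\cup X)$. The choice of $B$ gives i), and the independence of $X\cup B$ in $M/C_i$ gives ii). Finally, $|X|\ge |Y|-r(M/Z)\ge\kappa_M(C_1,C_2)$, while $|X|\le r(N/C_i)=|C_{3-i}|-1$ for $i=1,2$.
\end{proof}

We fix such $N$ and $X$. Since $c(N)\le c(M)$, it follows from (\ref{eq-assume}) that every circuit of $N$ has fewer than $(n+k)/2$ elements.

\section{Short cycles in the minor $N$}\label{sec-short}

In this section and the next, $M$ is binary, and all circuits and cycles are those of $N$. For $I\subseteq X$, an $\mathbf{I}${\bf-cycle} is a cycle $D$ with $D\cap X=I$. Since $Z$ spans $N$, there is an $\{x\}$-cycle for each $x\in X$, and by adding these we obtain an $I$-cycle for each $I\subseteq X$. The $\emptyset$-cycles are $\emptyset$, $C_1$, $C_2$ and $Z$, and any two $I$-cycles differ by one of these.

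\begin{observation}\label{obs-cycles}
Let $D$ be a cycle that meets $X$. Then $D$ meets both $C_1$ and $C_2$. If $D$ is not a circuit, then it is the disjoint union of two cycles that each meet $X$.
\end{observation}

\begin{proof}
The first statement follows from Lemma \ref{lem-minor} ii). Applied to $D+Z$, it shows that $D$ contains neither $C_1$ nor $C_2$. Thus every circuit in $D$ meets $X$, which gives the second statement.
\end{proof}

\subsection{When there is no short circuit}

\begin{lemma}\label{lem-noshort}
If $I\subseteq X$ and $Z\cup I$ contains no short circuit, then $|I|<k/2$.
\end{lemma}

\begin{proof}
We claim that every cycle $D\subseteq Z\cup I$ that meets $I$ is a circuit. If not, take a counterexample $D$ with $|D\cap I|$ minimum. By Observation \ref{obs-cycles}, $D$ is the disjoint union of cycles $F$ and $F'$ that each meet $I$. By minimality, $F+Z$ and $F'+Z$ are circuits. Since $F$ and $F'$ are disjoint,
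$$n+|D+Z|=|F+Z|+|F'+Z|<n+k.$$
Thus $D+Z$ is a nonempty short cycle in $Z\cup I$. This contradiction proves the claim.

We may assume that $I\ne\emptyset$. If $D$ is an $I$-cycle, then $D$ and $D+Z$ are both circuits by the claim, so $n+2|I|=|D|+|D+Z|<n+k$.
\end{proof}

\subsection{Counting the elements in short cycles}

\begin{lemma}\label{lem-fewshort}
Suppose that $n\ge 5k$, and let $J\subseteq X$. Then there are at most $2k-1$ elements $x\in X-J$ for which a short $(J\cup x)$-cycle exists.
\end{lemma}

\begin{proof}
Fix a $J$-cycle $D$. For each such element $x$, choose a short $(J\cup x)$-cycle $G_x$ and let $F_x$ be the $\{x\}$-cycle $D+G_x$. The integer $|F_x\cap C_1|$ differs from $|D\cap C_1|$ by less than $k$, so it has at most $2k-1$ possible values. It therefore suffices to show that distinct elements $x$ and $y$ give distinct values.

The $\{x,y\}$-cycle $F_x+F_y+Z=G_x+G_y+Z$ has more than $n-2k\ge (n+k)/2$ elements, so it is not a circuit. By Observation \ref{obs-cycles}, it is the disjoint union of an $\{x\}$-cycle and a $\{y\}$-cycle. These are $F_x+H$ and $F_y+Z+H$ for some $H\in\{\emptyset,C_1,C_2,Z\}$. Their disjointness gives $F_x\cap C_1\subseteq F_y\cap C_1$ if $H$ avoids $C_1$, and the reverse inclusion if $H$ contains $C_1$. In either case the inclusion is strict, because $F_x+F_y$ meets $C_1$ by Observation \ref{obs-cycles}.
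\end{proof}

\section{Completing the proof of Theorem \ref{the-main}}\label{sec-complete}

By Lemma \ref{lem-minor} iii), we have $|C_i|>|X|\ge k2^{k/2+1}>5k/2$ for $i=1,2$. Thus $n\ge 5k$, and $Z$ contains no short circuit. Let $I$ be a maximal subset of $X$ such that $Z\cup I$ contains no short circuit. Then $|I|<k/2$ by Lemma \ref{lem-noshort}. By maximality, for each $x\in X-I$ there is a short $(J\cup x)$-cycle with $J\subseteq I$. Applying Lemma \ref{lem-fewshort} to each of the $2^{|I|}$ sets $J$, we obtain
$$|X|\le |I|+(2k-1)2^{|I|}<2k\cdot 2^{|I|}<k2^{k/2+1}.$$
This contradiction proves the theorem. \qed

\section{The case of an arbitrary matroid}\label{sec-general}

In a nonbinary matroid we cannot add cycles. Instead we contract circuits, and lift circuits back using the following standard fact. The idea of recovering half of a contracted circuit goes back at least to a lemma of Seymour (see \cite{DinOpoOxl}).

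\begin{lemma}\label{lem-lift}
Let $C$ be a circuit of a matroid $K$, and let $D$ be a circuit of $K/C$ that is independent in $K$. Then $C$ has a partition into nonempty sets $P_1,\dots,P_p$, with $p\ge 2$, such that the circuits of $K|(C\cup D)$ other than $C$ are the sets $(C-P_i)\cup D$. In particular, one of these circuits has at least $|D|+|C|/2$ elements.
\end{lemma}

\begin{proof}
The matroid $K|(C\cup D)$ has corank two and no coloops, so its circuits are the complements of the parallel classes of its dual. One class is $D$, and the others partition $C$. There are at least two others, since $D$ is not a circuit of $K$.
\end{proof}

\subsection{Crossing chords}

Let $C$ be a circuit of a matroid $K$. Call an element $x\notin C$ a {\bf chord} of $C$ if $C$ has a partition into nonempty sets $A$ and $B$, the {\bf sides} of $x$, such that $A\cup x$ and $B\cup x$ are circuits. By Lemma \ref{lem-lift}, these two circuits and $C$ are then the only circuits in $C\cup x$.

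Given a set $I$ of chords, choose one side of each member of $I$ and intersect the chosen sides. The $2^{|I|}$ subsets of $C$ obtained in this way are the {\bf cells} of $I$. Two cells are {\bf adjacent at} $y$ if the choices defining them differ only for $y$. We say that $I$ is {\bf crossing} if all its cells are nonempty.

\begin{lemma}\label{lem-cross}
Let $I$ be a crossing set of chords of $C$, and let $S$ and $S'$ be cells that are adjacent at $y\in I$. Then $K$ has a circuit $D$ with $y\in D\subseteq C\cup I$ and
$$2|D|\ge |C|+|I|+|S|-|S'|.$$
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I=\{y\}$, take $D=S\cup y$. Otherwise choose $x\in I-y$, with sides $A$ and $B$ labelled so that $S\cup S'\subseteq B$. Let $K'=K/(A\cup x)$, and note that $B$ is a circuit of $K'$.

Let $T$ be a side of some $z\in I-x$. As $T\cup z$ is a circuit of $K$, the set $(T\cap B)\cup z$ is a union of circuits of $K'$. The proper subset $T\cap B$ of $B$ is independent in $K'$, so $(T\cap B)\cup z$ is a single circuit. Hence $I-x$ is a crossing set of chords of $B$ in $K'$, and $S,S'$ are cells adjacent at $y$. By induction, $K'$ has a circuit $D'$ with $y\in D'\subseteq B\cup(I-x)$ and
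$$2|D'|\ge |B|+|I|-1+|S|-|S'|.$$

We check that $D'$ is independent in $K$. Certainly $D'-y$ is. Choose $e,f\in A$ from two cells of $I$ that are adjacent at $y$. Every member of $I-y$ has a side avoiding both $e$ and $f$, so $D'-y\subseteq\cl_K(C-\{e,f\})$. Each side of $y$ contains $e$ or $f$, so $y\notin \cl_K(C-\{e,f\})$. Thus $D'$ is independent in $K$.

Now Lemma \ref{lem-lift}, applied to $A\cup x$ and $D'$, gives a circuit $D$ of $K$ with $D'\subseteq D\subseteq C\cup I$ and $2|D|\ge 2|D'|+|A|+1$. This circuit is as required.
\end{proof}

\subsection{Proof of Theorem \ref{the-general}}

Let $K=N/C_2$, $C=C_1$ and $m=|C|$. By Lemma \ref{lem-minor}, $C$ is a spanning circuit of $K$, the set $X$ is independent in $K$, and $m>|X|\ge k4^k$. By part ii) of that lemma, every circuit $D\neq C$ of $K$ is independent in $N$. Lemma \ref{lem-lift} then gives $2|D|+|C_2|\le 2c(N)$, so by (\ref{eq-assume}),
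\begin{equation}\label{eq-half}
2|D|<m+k\quad\text{for every circuit } D\ne C \text{ of } K.
\end{equation}

Apply Lemma \ref{lem-lift} to $C$ and $\{x\}$, where $x\in X$. If $p\ge3$, then some circuit through $x$ has more than $2m/3$ elements, which contradicts (\ref{eq-half}) since $m>3k$. So every element of $X$ is a chord of $C$. Lemma \ref{lem-cross} and (\ref{eq-half}) now yield the following.
\begin{itemize}
\item[A)] A crossing subset of $X$ has at most $k-1$ elements, and the sizes of any two of its adjacent cells differ by at most $k-1$.
\end{itemize}

Let $I$ be a maximal crossing subset of $X$. Its largest cell has at least $m/2^{k-1}$ elements, and any other cell can be reached from this one in at most $k-1$ steps between adjacent cells. Since $m/2^k>k2^k\ge k^2+1$, every cell $S$ of $I$ satisfies
\begin{equation}\label{eq-cell}
|S|\ge m/2^{k-1}-(k-1)^2\ge m/2^k+2k.
\end{equation}

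By maximality, each $x\in X-I$ has a side $A_x$ that contains a cell of $I$. Let $B_x$ be its other side. Applying A) to $\{x\}$ shows that $|A_x|$ differs from $m/2$ by less than $k/2$, so $|A_x|$ has at most $k$ possible values. Fix a cell $S$ of $I$ and one such value $a$, and let
$$W=\{x\in X-I : S\subseteq A_x,\ |A_x|=a\}.$$
It suffices to show that $|W|\le 2^k$, for then $|X|\le k-1+2^{k-1}\cdot k\cdot 2^k<k4^k$, a contradiction.

We claim that $\{x,y\}$ is crossing for all distinct $x,y\in W$. By submodularity, $\cl_K(A_x)\cap\cl_K(B_x)$ has rank at most one, so it cannot contain both $x$ and $y$. Hence $A_x\ne A_y$. As these sets have the same size, $A_x\cap B_y$ and $B_x\cap A_y$ are nonempty. Also $A_x\cap A_y\supseteq S$, and
$$|B_x\cap B_y|=m-2a+|A_x\cap A_y|>|S|-k>0.$$
This proves the claim.

We finish with the count that underlies Plotkin's bound for codes \cite{Plo}. For $x\in W$, let $f_x$ be the function equal to $1$ on $A_x$ and to $-1$ on $B_x$. By the claim and A), we have $\sum_{e\in C}f_x(e)f_y(e)\le 2k$ for distinct $x,y\in W$. Every $f_x$ equals $1$ on $S$, so
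$$|W|^2|S|\le\sum_{e\in C}\Big(\sum_{x\in W}f_x(e)\Big)^2\le |W|m+2k|W|^2.$$
Thus $|W|(|S|-2k)\le m$, and (\ref{eq-cell}) gives $|W|\le 2^k$. \qed

\end{document}
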